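# The Atiyah–Segal completion theorem for all localizing invariants over any base

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Atiyah–Segal completion theorem for algebraic K-theory, and for every other localizing invariant, on quotient stacks with nice stabilizers. The base ring is arbitrary, and the stack may be singular, derived or non-Noetherian. We show that the stabilizer condition is also necessary for the theorem to hold after every representable base change. For perfect stacks with arbitrary stabilizers, we identify the completion with a bar construction relative to the unitriangular group.

## 1. Introduction

### Conventions

Fix a commutative ring $k$, for example $\mathbb Z$. A *stack* is a quasi-compact, quasi-separated derived algebraic 1-stack over $k$, and likewise for *algebraic spaces*. Ordinary stacks are included.

A *localizing invariant* is a functor $E$ from small idempotent-complete $k$-linear stable ∞-categories to spectra that takes exact sequences to fibre sequences. It need not preserve filtered colimits. Examples are nonconnective $K$, $KH$, $THH$, $TC$ and $HP$. We write
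$$E(\mathcal X)=E(\operatorname{Perf}\mathcal X),\qquad E^{\rm Kan}(\mathcal X)=\lim_{\operatorname{Spec}R\to\mathcal X}E(R).$$
The limit runs over derived affine schemes and is formed in a larger universe.

For a vector bundle $V$ of rank $n$ on $\mathcal X$, put
$$a_i=[\textstyle\bigwedge^iV]-\binom ni,\qquad I=(a_1,\dots,a_n)\subset K_0(\mathcal X).$$
This is the ideal generated by the augmentation ideal of $R(GL_n)$. Let $X\to \mathcal X$ be the frame bundle of $V$, so that $\mathcal X=[X/GL_n]$. We call $(\mathcal X,V)$ a *quotient stack* if $X$ is an algebraic space. This covers $[Y/G]$ for any flat, finitely presented closed subgroup $G\subset GL_{n,k}$ acting on an algebraic space $Y$.

An affine algebraic group scheme over an algebraically closed field is *nice* if its identity component is of multiplicative type and its number of components is invertible in the field. A stack has *nice stabilizers* if the stabilizers of all its geometric points are nice. Every torus action has nice stabilizers.

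### Previous results

Thomason [T2] asked for a spectrum-level algebraic version of the Atiyah–Segal theorem [AS].

* Krishna [Kr] treated smooth projective varieties. Tabuada and Van den Bergh [TV] extended this to $\mathbb A^1$-invariant localizing invariants of smooth filtrable schemes over a field.
* The main theorem of Carlsson and Joshua [CJ] identifies the derived completion of equivariant G-theory over a field with the G-theory of the Borel construction.
* Krishna and Nath [KN] prove the G-theory statement for separated algebraic spaces of finite type over a field, and also compare with the bar construction. They treat $KH$ for toric varieties, and for nice stabilizers in characteristic zero. A $KH$ theorem for normal quasi-projective schemes is stated in [CJP], but see [KN, Remark 1.8].
* For K-theory itself on singular spaces, the best result I know is due to Elmanto, Kubrak and Sosnilo [EKS]. They prove $K(\mathcal X)^\wedge_I\simeq K^{\rm Kan}(\mathcal X)$ **over a field of characteristic zero**, for quotient stacks with nice stabilizers, affine diagonal and classical truncation of finite type. They also treat Hochschild-type invariants and truncating $\mathbb A^1$-invariant ones. Their proof uses resolution of singularities and trace methods. They show that the statement fails for $B\mathbb G_a\times\operatorname{Spec}\mathbb Q[\varepsilon]$, where $\varepsilon^2=0$.

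Extensions to positive characteristic, for $KH$ and for $THH$ and $TC$, are raised as open questions in [KN, §1.7].

### New results

**Theorem A.** *For a quotient stack $(\mathcal X,V)$ over any ring $k$, the following are equivalent.*

*(a) $\mathcal X$ has nice stabilizers.*

*(b) For every localizing invariant $E$ and every representable morphism of stacks $\mathcal Y\to\mathcal X$, in particular for $\mathcal Y=\mathcal X$, the canonical map*
$$E(\mathcal Y)^\wedge_I\longrightarrow E^{\rm Kan}(\mathcal Y)$$
*is an equivalence.*

*(c) The map in (b) is an equivalence for $E=K$ whenever $\mathcal Y$ is an ordinary stack of finite type over an algebraically closed field.*

The implication (a)⇒(b) removes the hypotheses of [EKS] on the characteristic, the base, finiteness, the diagonal and the invariant. The implication (c)⇒(a) shows that the remaining hypothesis is sharp in every characteristic. An individual stack with non-nice stabilizers can still satisfy the completion theorem.

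For general stabilizers the right-hand side has to change. Let $U\subset GL_n$ be the upper unitriangular group and put $\mathcal U=[X/U]$. For $\mathcal Z\to\mathcal X$, write $\mathcal Z_\bullet$ for its Čech nerve. Thus $X_\bullet=X\times GL_n^\bullet$ is Thomason's bar construction.

Call a stack *perfect* if $D_{qc}$ is compactly generated and its compact objects are the perfect complexes. In characteristic zero this includes quotients of quasi-projective schemes by linearized actions of arbitrary linear algebraic groups [BFN].

**Theorem B.** *For every perfect stack $\mathcal X$, vector bundle $V$ and localizing invariant $E$,*
$$E(\mathcal X)^\wedge_I\simeq\operatorname{Tot}E(\mathcal U_\bullet).$$

The same method extends the G-theory theorem of [CJ] and [KN] from fields to Noetherian rings. Write $K'$ for G-theory, and $St_m$ for the scheme of $m\times n$ matrices of rank $n$.

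**Theorem C.** *Let $k$ be Noetherian, and let a flat closed subgroup $G\subset GL_{n,k}$ act on an ordinary separated Noetherian algebraic space $Y$. Then*
$$K'([Y/G])^\wedge_I\simeq\lim_m K'(Y\times^G St_m).$$

Passing to the flag bundle is the classical device of [AS] and [T2]. The new step applies the $\mathbb P^1$-argument behind Bass's fundamental theorem [TT, §6] to the *fibre* of the comparison map. This takes the place of homotopy invariance. Niceness is used to make $\mathcal U$ an algebraic space.

## 2. Completions and theories

Let $\Lambda$ be an $E_\infty$-ring and $M$ a $\Lambda$-module. For a sequence $\mathbf b=(b_1,\dots,b_n)$ in $\pi_0\Lambda$, let $M/\mathbf b$ be the iterated cofibre. The module $M$ is *$b$-complete* if $\lim(\cdots\xrightarrow{b}M\xrightarrow{b}M)=0$. We use the following facts; see [SAG, §7.3] for the first two.

**(C1)** Complete modules are closed under limits. If $b$ acts nilpotently on $\pi_*M$, then $M$ is $b$-complete.

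**(C2)** The completion $M^\wedge=\lim_m M/(b_1^m,\dots,b_n^m)$ is the universal module under $M$ that is complete for every $b_i$. It vanishes if and only if $M/\mathbf b=0$.

**(C3)** If $r$ is one of the $b_i$, or $r$ annihilates $\pi_*M$, then $r^{2^n}$ annihilates $\pi_*(M/\mathbf b)$. This follows from the long exact sequences.

For a stack $\mathcal Y$ put
$$\Lambda(\mathcal Y)=\Sigma^\infty_+\big(\operatorname{Perf}(\mathcal Y)^\simeq,\otimes\big).$$
The ring $\pi_0\Lambda(\mathcal Y)$ surjects onto $K_0(\mathcal Y)$, and the formula for $a_i$ defines an element of $\pi_0\Lambda(\mathcal X)$.

Tensor product is an action on the category $\operatorname{Perf}(\mathcal Y)$. So $E(\mathcal Y)$ is a $\Lambda(\mathcal Y)$-module, naturally in $\mathcal Y$. We define $(-)^\wedge_I$ as completion at $\mathbf a=(a_1,\dots,a_n)$. The formula in (C2) is compatible with restriction of scalars, so for $K(\mathcal X)$-modules this is the usual derived completion.

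Classes of rank zero in $K_0$ of an affine scheme are nilpotent. By (C1), $E^{\rm Kan}(\mathcal X)$ is therefore complete for every class of rank zero. This gives the canonical map in Theorem A.

Let $\mathcal S_{\mathcal X}$ be the full subcategory of stacks over $\mathcal X$ whose structure map is a finite composite of smooth quasi-affine morphisms and projective bundles. It is closed under products over $\mathcal X$.

For a line bundle $L$ on $\mathcal Y$, let $L^\times\to\mathcal Y$ be its torsor of trivializations. The bundle $\mathbb P(\mathcal O\oplus L)$ of lines is covered by two open substacks:

* $A_0$, where $\mathcal O(-1)\to\mathcal O$ is invertible;
* $A_\infty$, where $\mathcal O(-1)\to L$ is invertible.

Both have a section over $\mathcal Y$, and $A_0\cap A_\infty=L^\times$.

**Definition.** A *theory* on $\mathcal X$ is a presheaf $F$ of $\Lambda$-modules on $\mathcal S_{\mathcal X}$ satisfying the following for all $\mathcal Y\in\mathcal S_{\mathcal X}$.

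**(P)** For the projective bundle $p:\mathbb P(W)\to\mathcal Y$ of a bundle of rank $r$, the maps $[\mathcal O(-j)]\,p^*$, $0\le j<r$, give an equivalence $F(\mathcal Y)^{\oplus r}\simeq F(\mathbb P(W))$.

**(M)** For every line bundle $L$ on $\mathcal Y$, restriction gives $F(\mathbb P(\mathcal O\oplus L))\simeq F(A_0)\times_{F(L^\times)}F(A_\infty)$.

A theory is *additive* if $\pi_0\Lambda(\mathcal Y)$ acts on $\pi_*F(\mathcal Y)$ through $K_0(\mathcal Y)$ for all $\mathcal Y$.

Theories are closed under limits and cofibres. If $F$ is a theory and $\mathcal Z\in\mathcal S_{\mathcal X}$, then $F$ restricts to a theory on $\mathcal Z$, and $F(-\times_{\mathcal X}\mathcal Z)$ is a theory on $\mathcal X$. We will not need limits or cofibres of additive theories to be additive.

## 3. The main argument

**Lemma 1.** *Let $F$ be a theory on $\mathcal Y$, and let $L_1,\dots,L_n$ be line bundles on $\mathcal Y$. If $F(L_1^\times\times_{\mathcal Y}\dots\times_{\mathcal Y}L_n^\times)=0$, then*
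$$F(\mathcal Y)/([L_1]-1,\dots,[L_n]-1)=0.$$

*Proof.* First let $n=1$ and $L=L_1$. Let $q_0,q_\infty$ be the projections of $A_0,A_\infty$ to $\mathcal Y$. Since $F(L^\times)=0$, axioms (P) and (M) show that
$$\pi_*F(\mathcal Y)^{\oplus2}\to\pi_*F(A_0)\oplus\pi_*F(A_\infty),\qquad (x,y)\mapsto\big(q_0^*(x+y),\ q_\infty^*(x+[L]y)\big)$$
is bijective. Hence $q_0^*\oplus q_\infty^*$ is surjective. It is also injective, because $q_0$ and $q_\infty$ have sections. So $(x,y)\mapsto(x+y,\,x+[L]y)$ is bijective, which means that $[L]-1$ acts invertibly on $\pi_*F(\mathcal Y)$.

For general $n$, apply this case over $\mathcal Y'=L_1^\times\times_{\mathcal Y}\dots\times_{\mathcal Y}L_{n-1}^\times$. It shows that the theory $F/([L_n]-1)$ vanishes on $\mathcal Y'$. Now apply the inductive hypothesis to that theory. ∎

Let $\mathcal F\to\mathcal X$ be the bundle of complete flags in $V$. Let $L_1,\dots,L_n$ be the graded pieces of the universal flag. Then
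$$\mathcal U=L_1^\times\times_{\mathcal F}\dots\times_{\mathcal F}L_n^\times .$$
The stacks $\mathcal F$, $\mathcal U$ and $X$ belong to $\mathcal S_{\mathcal X}$.

In $K_0(\mathcal F)$, the class $[\bigwedge^iV]$ is the $i$-th elementary symmetric function of the $[L_j]$. Hence $a_i=0$ in $K_0(\mathcal U)$. Also $\prod_j(t-[L_j])\equiv(t-1)^n$ modulo $I$. Setting $t=[L_j]$ gives
$$([L_j]-1)^n\in I\cdot K_0(\mathcal F).\tag{1}$$

**Proposition 2.** *Let $F$ be an additive theory on $\mathcal X$, and let $(\mathcal Z_\alpha)$ be a small diagram in $\mathcal S_{\mathcal X}$. Suppose that:*

*(i) every $a_i$ is nilpotent in every $K_0(\mathcal Z_\alpha)$;*

*(ii) the map $F(\mathcal U)\to\lim_\alpha F(\mathcal U\times_{\mathcal X}\mathcal Z_\alpha)$ is an equivalence.*

*Then pullback induces an equivalence $F(\mathcal X)^\wedge_I\simeq\lim_\alpha F(\mathcal Z_\alpha)$.*

*Proof.* Consider the theory
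$$\Phi(\mathcal Y)=\operatorname{fib}\Big(F(\mathcal Y)\to\lim_\alpha F(\mathcal Y\times_{\mathcal X}\mathcal Z_\alpha)\Big).$$
By (i) and (C1), $\lim_\alpha F(\mathcal Z_\alpha)$ is $I$-complete. By (C2), it therefore suffices to show that $\Phi(\mathcal X)/\mathbf a=0$.

The flag bundle is an iterated projective bundle. By (P), $\Phi(\mathcal X)$ is a $\Lambda(\mathcal X)$-linear summand of $\Phi(\mathcal F)$. So it suffices to show that $N=\Phi(\mathcal F)/\mathbf a$ vanishes.

Put $\ell_j=[L_j]-1$. By (ii), $\Phi(\mathcal U)=0$. Lemma 1 gives $\Phi(\mathcal F)/(\ell_1,\dots,\ell_n)=0$, and hence $N/(\ell_1,\dots,\ell_n)=0$.

On the other hand,
$$N=\operatorname{fib}\Big(F(\mathcal F)/\mathbf a\to\lim_\alpha F(\mathcal F\times_{\mathcal X}\mathcal Z_\alpha)/\mathbf a\Big).$$
By (1), $\ell_j^n$ lies in the ideal of $\pi_0\Lambda(\mathcal F)$ generated by the $a_i$ and the kernel of the map to $K_0(\mathcal F)$. By additivity and (C3), $\ell_j$ acts nilpotently on the homotopy groups of $F(\mathcal F)/\mathbf a$ and of each $F(\mathcal F\times_{\mathcal X}\mathcal Z_\alpha)/\mathbf a$. By (C1), $N$ is $\ell_j$-complete for every $j$. Now (C2) gives $N=0$. ∎

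## 4. Proof of Theorem B

**Lemma 3.** *If $\mathcal X$ is perfect, every localizing invariant defines an additive theory on $\mathcal X$.*

*Proof.* Additivity is the additivity theorem for localizing invariants.

For a projective bundle $p:\mathbb P(W)\to\mathcal Y$ with $W$ of rank $r$, the fully faithful functors $p^*(-)\otimes\mathcal O(-j)$, $0\le j<r$, give semiorthogonal decompositions of $D_{qc}$ and of $\operatorname{Perf}$ [Kh, §3]. This proves (P).

Next, every object of $\mathcal S_{\mathcal X}$ is perfect. Let $f$ be a quasi-affine morphism or a projective bundle, with perfect target. Then $f_*$ preserves colimits. So the structure sheaf of the source is compact, and hence so is every perfect complex. If $f$ is quasi-affine, then $f_*$ is conservative, so pullbacks of perfect complexes generate. For a projective bundle, their twists generate by the decomposition above.

For (M), let $s:\mathcal O(-1)\to\mathcal O$ be the map defining $A_0$. Its zero locus $Z$ is contained in $A_\infty$. Let $\mathcal W$ be either $\mathbb P(\mathcal O\oplus L)$ or $A_\infty$.

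The kernel of the localization $D_{qc}(\mathcal W)\to D_{qc}(\mathcal W\smallsetminus Z)$ is generated by the compact objects $\operatorname{cone}(s)\otimes Q$, with $Q$ perfect. Indeed, $s$ acts invertibly on any object right orthogonal to all of them, and such an object vanishes if it is supported on $Z$. The Thomason–Neeman localization theorem [N] gives an exact sequence
$$\operatorname{Perf}(\mathcal W\text{ on }Z)\to\operatorname{Perf}(\mathcal W)\to\operatorname{Perf}(\mathcal W\smallsetminus Z).$$
By Zariski descent for $D_{qc}$, the left-hand terms agree for the two choices of $\mathcal W$. Applying $E$ gives (M). ∎

To prove Theorem B, apply Proposition 2 to the diagram $\mathcal U_\bullet$. Condition (i) holds because $a_i=0$ in $K_0(\mathcal U)$. Condition (ii) holds because the augmented simplicial object $\mathcal U\times_{\mathcal X}\mathcal U_\bullet\to\mathcal U$ is split. ∎

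## 5. Nice stabilizers

We record two standard lemmas.

**Lemma 4.** *Let $H$ be an affine algebraic group scheme over an algebraically closed field $\kappa$. Then $H$ is nice if and only if it has no nontrivial unipotent closed subgroup scheme. If $H$ is not nice, it contains $\mathbb G_a$ in characteristic $0$, and $\alpha_p$ or $\mathbb Z/p$ in characteristic $p$.*

*Proof.* A unipotent subgroup of a nice group has trivial image in the component group. It is then both unipotent and of multiplicative type, so it is trivial.

Conversely, suppose $H$ has no nontrivial unipotent subgroup. In characteristic $0$, a Borel subgroup of $H^0$ is a torus, so $H^0$ is a torus.

In characteristic $p$, an infinitesimal group containing no $\alpha_p$ is of multiplicative type [DG, IV, §3, 3.7]. So the Frobenius kernels of $H^0$ are commutative. They are schematically dense, so $H^0$ is commutative. It is then the product of a group of multiplicative type and a unipotent group, and the second factor is trivial. If some $h\in H(\kappa)$ had image of order $p$ in the component group, its unipotent part would be nontrivial. So $H$ is nice.

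Finally, a nontrivial unipotent group contains a nontrivial subgroup of $\mathbb G_a$. Such a subgroup is $\mathbb G_a$ in characteristic $0$, and contains $\alpha_p$ or $\mathbb Z/p$ in characteristic $p$. ∎

**Lemma 5.** *Let $E$ be a localizing invariant.*

1. *If $\mathcal Z\to\mathcal Y$ has sections Nisnevich-locally over every affine scheme mapping to $\mathcal Y$, then $E^{\rm Kan}(\mathcal Y)\simeq\operatorname{Tot}E^{\rm Kan}(\mathcal Z_\bullet)$. Étale-local sections suffice if $E$ satisfies étale descent on affine schemes.*
2. *$E(Y)\simeq E^{\rm Kan}(Y)$ for every algebraic space $Y$.*

*Proof.* Localizing invariants satisfy Nisnevich descent on quasi-compact, quasi-separated derived algebraic spaces [CMNN, Appendix A]. The functor $E^{\rm Kan}$ takes colimits of presheaves on affine schemes to limits. It therefore inverts local equivalences for any topology in which $E$ is a sheaf. This proves (1).

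Every $Y$ has a Nisnevich cover by an affine scheme [SAG, §3.7.1]. If $Y$ is separated, the Čech nerve consists of affine schemes, which proves (2) for $Y$. In general the Čech nerve consists of separated spaces, so (2) follows from that case. ∎

**Proof of Theorem A, (a)⇒(b).** A stack representable over $\mathcal X$ is again a quotient stack with nice stabilizers. So we may take $\mathcal Y=\mathcal X$.

The diagonal of $\mathcal X$ is separated, since $\mathcal X\to BGL_n$ is representable. A quasi-compact, quasi-separated derived stack with separated diagonal and nice stabilizers is perfect. This is a theorem of Khan and Ravi [KR, §2], based on [AHHR, Theorem 1.9]. By Lemma 3, $E$ is an additive theory on $\mathcal X$.

The stabilizer of a geometric point of $\mathcal U=[X/U]$ is a closed subgroup scheme of both $U$ and a nice group. By Lemma 4 it is trivial as a group scheme. Hence $\mathcal U$ is an algebraic space.

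Apply Proposition 2 to $X_\bullet$. Condition (i) holds because $V$ is trivial on $X$. The simplicial algebraic space $\mathcal U\times_{\mathcal X}X_\bullet$ is the Čech nerve of a frame bundle over $\mathcal U$, so Lemma 5 gives (ii). Using Lemma 5 once more, we obtain
$$E(\mathcal X)^\wedge_I\simeq\operatorname{Tot}E(X_\bullet)\simeq E^{\rm Kan}(\mathcal X).\tag{2}$$
∎

The implication (b)⇒(c) is trivial. Before proving the converse we draw some consequences.

**Corollary 6.** *Let $(\mathcal X,V)$ be a quotient stack with nice stabilizers, and let $E$ be a localizing invariant.*

1. *The completion of $E(\mathcal X)$ is the same at every ideal $J$ between $I$ and the ideal of classes of rank zero. In particular it does not depend on the presentation. For $\mathcal X=[Y/G]$ it is the completion at the augmentation ideal of $K_0(BG)$.*
2. *Let $\mathcal X=[Y/G]$ with $G\subset GL_{n,k}$ smooth. Suppose that $G$-torsors are Nisnevich-locally trivial, or that $E$ satisfies étale descent on affine schemes, as $THH$ and $TC$ do. Then $E(\mathcal X)^\wedge_I\simeq\operatorname{Tot}E(Y\times G^\bullet)$.*
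3. *The towers $\{E(\mathcal X)/(a_1^m,\dots,a_n^m)\}_m$ and $\{\operatorname{Tot}_mE(X_\bullet)\}_m$ are equivalent pro-spectra.*

*Proof.* For (1), $E^{\rm Kan}(\mathcal X)$ is $J$-complete by §2. It is universal among $I$-complete modules under $E(\mathcal X)$, and hence also among $J$-complete ones.

Part (2) follows from Theorem A and Lemma 5.

For (3), write $\mathbf a^m=(a_1^m,\dots,a_n^m)$ and consider
$$\{E(\mathcal X)/\mathbf a^m\}\longrightarrow\{\operatorname{Tot}_mE(X_\bullet)/\mathbf a^m\}\longleftarrow\{\operatorname{Tot}_mE(X_\bullet)\}.$$
For any pro-spectrum $Q$, the functor $E_Q=\operatorname{map}_{\rm Pro}(Q,E(-))$ is a localizing invariant. Applying $\operatorname{map}_{\rm Pro}(Q,-)$ to the diagram gives
$$E_Q(\mathcal X)^\wedge_I\longrightarrow(\operatorname{Tot}E_Q(X_\bullet))^\wedge_I\longleftarrow\operatorname{Tot}E_Q(X_\bullet).$$
Both maps are equivalences by formula (2) for $E_Q$. The Yoneda lemma finishes the proof. ∎

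## 6. Proof of Theorem C

Put $\mathcal X=[Y/G]$. The objects of $\mathcal S_{\mathcal X}$ are smooth over $\mathcal X$, so all morphisms between them have finite Tor-dimension. Hence $K'$ is a presheaf of $\Lambda$-modules on $\mathcal S_{\mathcal X}$.

Equivariant G-theory satisfies localization, the projective bundle formula, and invariance under torsors for vector bundles [T1, Theorems 2.7, 3.1 and 4.1]. So $K'$ is an additive theory that inverts $\mathbb G_a$-torsors.

For $m\ge n$, let $\mathcal W_m=Y\times^GSt_m$. This is the open substack of the vector bundle $\underline{\operatorname{Hom}}(V,\mathcal O^m)$ that parametrizes locally split injections. We apply Proposition 2 to the sequence $(\mathcal W_m)$.

On $\mathcal W_m$ the bundle $V$ is pulled back from the Grassmannian $Gr(n,m)_{\mathbb Z}$, where classes of rank zero are nilpotent. This gives (i).

The map $X\to\mathcal U$ is a composite of $\mathbb G_a$-torsors, so in (ii) we may replace $\mathcal U$ by $X$. We must then show that
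$$K'(X)\to\lim_mK'(X\times St_m)$$
is an equivalence. Each map $K'_*(X)\to K'_*(X\times St_m)$ is split injective. The inclusion $St_m\to St_{m+n}$ is $\mathbb A^1$-homotopic to a constant map through
$$(M,t)\mapsto\begin{pmatrix}(1-t)M\\ t\cdot 1_n\end{pmatrix}.$$
So the tower of cokernels is pro-zero, which proves (ii). ∎

**Remark.** Over a field, with ambient group $GL_n$, the completion used in [CJ] is $\operatorname{Tot}(M\otimes_AB^{\otimes_A(\bullet+1)})$, where $A=K(BGL_n)$ and $B=K(k)$. It agrees with $M^\wedge_I$. Indeed, $\pi_*A=K_*(k)\otimes R(GL_n)$, so $B\simeq A/\mathbf a$ as an $A$-module. Every term of the cosimplicial object is $I$-complete. Reduction modulo $\mathbf a$ commutes with $\operatorname{Tot}$ and makes the augmented cosimplicial object split. Now apply (C2).

## 7. The converse

Suppose that a geometric point $\operatorname{Spec}\kappa\to\mathcal X$ has a stabilizer that is not nice. By Lemma 4, the stabilizer contains a subgroup $H$, with $H=\mathbb G_a$ in characteristic $0$ and $H=\alpha_p$ or $\mathbb Z/p$ in characteristic $p$. The stack
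$$\mathcal Y=BH\times_\kappa\operatorname{Spec}\kappa[\varepsilon]$$
maps representably to $\mathcal X$ through $BH$.

Every finite-dimensional representation of $H$ is an iterated extension of trivial ones. So $I$ maps to zero in $K_0(\mathcal Y)$, and $K(\mathcal Y)$ is already $I$-complete. The implication (c)⇒(a) therefore follows from the next proposition.

**Proposition 7.** *The map $K(\mathcal Y)\to K^{\rm Kan}(\mathcal Y)$ is not surjective on $\pi_0$ in characteristic $p$, and not surjective on $\pi_1$ in characteristic $0$.*

In characteristic zero this is the example of [EKS], base changed to $\kappa$. We include a proof in that case too.

The quotient $\mathbb G_a/H$ is a point or an affine line, and $\mathbb G_a/H\to BH$ is a $\mathbb G_a$-torsor. Its Čech nerve is $\operatorname{Spec}R^\bullet$, where each $R^q$ is a polynomial $\kappa$-algebra. Since $\mathbb G_a$-torsors over affine schemes are trivial, Lemma 5 gives
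$$K^{\rm Kan}(\mathcal Y)=\operatorname{Tot}K(R^\bullet[\varepsilon]).$$

### Characteristic $p$

We attach to each class a sequence of traces. For the class of a perfect complex this sequence satisfies a linear recurrence, as in Almkvist's work on endomorphisms [Al]. We then construct classes for which it does not.

Representations of $H$ are modules over $\kappa[s]/s^p$. So $H^*(BH,\mathcal O)$ is free over a polynomial ring $\kappa[y]$ on the basis $1,u$, where $|u|=1$ and $|y|=2$.

**Step 1: traces.** Put $M=\mathcal O[1]$. Milnor patching [SAG, §16.2] for $R[\varepsilon]=R\times_{R\oplus R[1]}R$ identifies $\operatorname{Perf}(R[\varepsilon])$, naturally in $R$, with the category of pairs
$$(P,\ \theta:P\to P\otimes M),\qquad P\in\operatorname{Perf}(R).$$
Taking limits, $\operatorname{Perf}(\mathcal Y)$ is the category of such pairs on $BH$.

For an $R$-module $N$, consider the category of pairs $(P,f:P\to P\otimes N)$. The Dundas–McCarthy trace maps its connective K-theory to $THH(R;N)$; see [DM], and [HNS] for stable ∞-categories. Composing with $THH(R;N)\to N$ gives a natural map of spectra that sends an object $(P,f)$ to the trace of $f$.

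Precompose with the exact functor $(P,\theta)\mapsto(P,\theta^e)$. The spectra $K(R^q[\varepsilon])$ are connective, so we obtain maps of cosimplicial spectra $K(R^\bullet[\varepsilon])\to\Sigma^eR^\bullet$. These induce homomorphisms
$$\tau_e:\pi_0K^{\rm Kan}(\mathcal Y)\to H^e(BH,\mathcal O),$$
with $\tau_e[(P,\theta)]=\operatorname{tr}(\theta^e)$ for $(P,\theta)\in\operatorname{Perf}(\mathcal Y)$.

The spectrum $\operatorname{Tot}_mR^\bullet$ is the normalized cochain complex, brutally truncated to degrees $\le m$. So $H^e(BH,\mathcal O)$ injects into $\pi_{-e}\operatorname{Tot}_eR^\bullet$. It follows that $\tau_e(z)$ depends only on the image of $z$ in $\pi_0\operatorname{Tot}_eK(R^\bullet[\varepsilon])$.

Define $\sigma_j(z)\in\kappa$ for $j\ge0$ by $\tau_{2j+1}(z)=\sigma_j(z)\,uy^j$.

**Step 2: classes from $K_0(\mathcal Y)$ give recurrent sequences.** Every class in $K_0(\mathcal Y)$ is the class of a pair $(P,\theta)$. The complex $P$ lies in the thick subcategory generated by $\mathcal O_{BH}$, so $\operatorname{Ext}^*(P,P)$ is a finitely generated graded $\kappa[y]$-module. Hence there are $r\geq1$ and $b_i\in\kappa$ with
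$$\theta^{2r}=\sum_{i=1}^rb_i\,y^i\,\theta^{2r-2i}.$$
Multiplying by $\theta^{2j+1}$ and taking traces gives
$$\sigma_{j+r}=\sum_{i=1}^rb_i\,\sigma_{j+r-i}\qquad(j\ge0).\tag{3}$$

**Step 3: classes of high filtration.** Let $D$ be the set of positive odd integers prime to $p$. For $d\in D$ and $x\in H^d(BH,\mathcal O)$, define a pair $P_d(x)$ with underlying complex $\bigoplus_{i=0}^{d-1}M^{\otimes i}$ as follows.

* On the summand with index $i\ge1$, $\theta$ is the identity $M^{\otimes i}\to M^{\otimes(i-1)}\otimes M$.
* On the summand with index $0$, $\theta$ is $x:\mathcal O\to M^{\otimes(d-1)}\otimes M$.

Then $\theta^d$ preserves each summand. On $M^{\otimes i}$ it equals $x\otimes1=(-1)^{di}\,1\otimes x$. The Euler characteristic of $M^{\otimes i}$ is $(-1)^i$ and $d$ is odd, so each summand contributes $x$ to the trace. Thus $\operatorname{tr}(\theta^d)=d\cdot x$.

Put $x_d=uy^{(d-1)/2}$ and $z_d=[P_d(x_d)]-[P_d(0)]$. Then
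$$\tau_d(z_d)=d\cdot x_d\ne0.$$
Since $\pi_{-d}\operatorname{Tot}_{d-1}R^\bullet=0$, the objects $P_d(x_d)$ and $P_d(0)$ become isomorphic in $\lim_{\Delta_{\le d-1}}\operatorname{Perf}(R^\bullet[\varepsilon])$. So $z_d$ maps to zero in $\pi_0\operatorname{Tot}_{d-1}K(R^\bullet[\varepsilon])$.

**Step 4: infinite sums.** For each subset $C\subset D$, the sums $\sum_{d\in C,\,d\le m}z_d$ define an element of $\lim_m\pi_0\operatorname{Tot}_mK(R^\bullet[\varepsilon])$. By the Milnor sequence it lifts to some $z_C\in\pi_0K^{\rm Kan}(\mathcal Y)$. By Step 1,
$$\tau_e(z_C)=\sum_{d\in C,\ d\le e}\tau_e(z_d).$$
If $d$ is the least integer at which $C$ and $C'$ differ, then $\tau_d(z_C)\ne\tau_d(z_{C'})$. So the sequence $\sigma(z_C)$ determines $C$.

Fix $r$. If two sequences satisfy recurrences of the form (3) of order $r$, their difference satisfies one of order $2r$. They therefore coincide as soon as their first $2r$ terms do. The first $2r$ terms of $\sigma(z_C)$ depend only on $C\cap[1,4r-1]$. Hence only finitely many $C$ give a sequence with a recurrence of order $r$.

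By Step 2, only countably many of the uncountably many classes $z_C$ come from $K_0(\mathcal Y)$. This proves Proposition 7 in characteristic $p$.

### Characteristic $0$

Here $R^\bullet=R_0^\bullet\otimes_{\mathbb Q}\kappa$, where $R_0^q=\mathbb Q[t_1,\dots,t_q]$.

For a $\mathbb Q$-algebra $R$, the summand of $HH(R[\varepsilon]/\mathbb Q)$ of weight one in $\varepsilon$ is $HH(R/\mathbb Q)\otimes C_*(S^1;\mathbb Q)$. The second factor has basis $\varepsilon,d\varepsilon$, and $S^1$ acts on it by translation. Taking the coefficient of $d\varepsilon$ identifies the homotopy $S^1$-fixed points of this summand with $\Sigma HH(R/\mathbb Q)$.

By Goodwillie's theorem ([G]; see also [DGM]), the trace is an equivalence $K(R[\varepsilon],(\varepsilon))\simeq HC^-(R[\varepsilon],(\varepsilon))$. Hence the map
$$K(R[\varepsilon])\to\Sigma HH(R/\mathbb Q),$$
given by the Dennis trace followed by the coefficient of $d\varepsilon$, has a section natural in $R$.

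Use the same map relative to $\kappa$, and totalize. The natural Hochschild–Kostant–Rosenberg decomposition gives
$$\delta:\pi_1K^{\rm Kan}(\mathcal Y)\to\pi_0\operatorname{Tot}HH(R^\bullet/\kappa)=\prod_{e\ge0}(T_e\otimes_{\mathbb Q}\kappa),\qquad T_e=H^e(\Omega^e_{R_0^\bullet/\mathbb Q}).$$
The section for $R_0^\bullet$ shows that the image of $\delta$ contains $\prod_eT_e$.

Each $T_e$ is nonzero. Indeed, $dt_1\wedge\dots\wedge dt_e$ is a cup power of the cocycle $dt_1$, and it is not a coboundary because $\Omega^e_{R_0^{e-1}/\mathbb Q}=0$. The map $(\prod_eT_e)\otimes\kappa\to\prod_e(T_e\otimes\kappa)$ is injective. So the image of $\delta$ spans a $\kappa$-vector space of uncountable dimension.

On the other hand, the composite of $\delta$ with $K_1(\mathcal Y)\to\pi_1K^{\rm Kan}(\mathcal Y)$ factors through a $\kappa$-linear map out of $HH_1(\operatorname{Perf}(\mathcal Y)/\kappa)$. In characteristic zero, $\mathcal O$ is a compact generator of $D_{qc}(B\mathbb G_a)$, and hence of $D_{qc}(\mathcal Y)$. So $\operatorname{Perf}(\mathcal Y)$ is the category of perfect modules over $R\Gamma(\mathcal Y,\mathcal O)$, a dg algebra with four-dimensional cohomology. By the bar complex, its Hochschild homology has countable dimension.

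Therefore $K_1(\mathcal Y)\to\pi_1K^{\rm Kan}(\mathcal Y)$ is not surjective. This completes the proofs of Proposition 7 and Theorem A. ∎
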